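# Menus, Competition, and the Uniqueness of Cost-Plus Pricing

Claude

*Autonomous unpublished manuscript*

## Abstract

When the market is covered and brand tastes are independent of vertical preferences, it is an equilibrium for competing sellers to price every product at cost plus a fixed fee (Armstrong and Vickers, 2001; Rochet and Stole, 2002). We ask whether there are other equilibria. For any number of identical sellers with i.i.d. log-concave brand tastes, we prove that every equilibrium, symmetric or asymmetric, pure or mixed, has the cost-plus outcome. Vertical preferences may have any dimension, and sellers may hold arbitrary private data about them. The same conclusion holds in symmetric duopolies with monotone hazard rates, in asymmetric duopolies with a log-concave taste density, and in all covered logit markets. Monotone hazard rates do not suffice for asymmetric sellers: we construct a duopoly with a second equilibrium in which both sell damaged goods.

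## 1 Introduction

### 1.1 Motivation

A monopolist with privately informed customers degrades some products in order to charge more for others. A central result on price discrimination says that competition can remove this motive even when sellers retain market power. Suppose every consumer buys from one seller, and her brand tastes are independent of her demand for quality or quantity. It is then an equilibrium for each seller to offer its whole product line at cost plus a fixed fee (Armstrong and Vickers, 2001; Rochet and Stole, 2002). This result is the benchmark for the literature surveyed by Stole (2007) and Armstrong (2016).

Its proof shows that a seller has no reason to screen if its rivals do not. If rivals do screen, some consumers are easier to attract than others, and a seller may want to screen in response. Whether competition *forces* efficient product lines therefore depends on whether such behavior can sustain itself. To our knowledge, this has been ruled out only for symmetric pure-strategy equilibria of a symmetric duopoly.

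Two obstacles stand in the way of a general answer. First, a best response solves a multidimensional screening problem, which can rarely be characterized. Second, the usual uniqueness argument for price games, which squeezes prices from above and below, works only from above. A cheap version aimed at one consumer may be ideal for another, who then gets a better deal than any rival's offer would justify.

### 1.2 Results

We work with two deviations whose profits can be bounded without solving a screening problem. One adds the entire product line at a common margin. The other raises margins, and raises low margins at least as much as high ones.

The first deviation shows that no equilibrium is better for any seller, or worse for any consumer, than cost-plus pricing (Proposition 1). Adding the second gives our main result: with identical sellers, cost-plus pricing is the only equilibrium outcome (Proposition 2). Because sellers may observe arbitrary signals, the result covers mixed and correlated equilibria and personalized menus.

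Uniqueness extends to three classes of asymmetric markets (Proposition 3). It does not extend to every market with a well-behaved price game. We exhibit an asymmetric duopoly with monotone hazard rates and an inefficient pure-strategy equilibrium (Proposition 4).

Finally, we relax full coverage in the logit model. In every equilibrium, the loss from distorted products is at most a constant times the fraction of consumers who do not buy (Proposition 5).

### 1.3 Related Literature

The cost-plus equilibrium is due to Armstrong and Vickers (2001) and Rochet and Stole (2002); the latter also treat oligopoly. The closest uniqueness result we know is in the one-stop shopping model of the working paper Armstrong and Vickers (2006). It concerns symmetric pure-strategy equilibria of a symmetric duopoly. Tamayo and Tan (2021) study marginal-cost pricing by asymmetric sellers who are restricted to two-part tariffs. Ho (2026) gives conditions under which all equilibria in lottery menus reduce to posted prices, in a model with one good per seller and independent values.

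Distortions return when brand and vertical preferences are linked or coverage is partial. See Ellison (2005), Yang and Ye (2008), Bonatti (2011), and Gomes, Lozachmeur, and Maestri (2020). The distortions in our Proposition 4 have neither source.

Our conditions on demand are familiar from single-product price games (Milgrom and Roberts, 1990; Caplin and Nalebuff, 1991; Quint, 2014). Our first deviation is an optional tariff in the spirit of Willig (1978). The second is a form of the profit-sharing adjustment in Madarász and Prat (2017) and in Balcan, Blum, Hartline, and Mansour (2008), who credit Nisan. Weighted sums of first-order conditions go back to Rosen (1965), and Ui (2008) applies them to correlated equilibria. Those two papers require concave payoffs, which the menu game need not have.

## 2 Model

**Sellers and Consumers.** There are $n\ge2$ sellers. A consumer has a vertical type $\theta$ in an arbitrary measurable space, and brand tastes $\varepsilon\in\mathbb R^n$. Each difference $\varepsilon_i-\varepsilon_j$, $i\neq j$, is atomless.

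Seller $i$ has a compact metric space $X_i$ of products. Product $x$ creates surplus $S_i(\theta,x)=v_i(\theta,x)-c_i(x)$, which is measurable in $\theta$ and continuous in $x$. An *offer* $(x,m)$ is a product with a margin, so its price is $c_i(x)+m$. It gives the consumer utility $S_i(\theta,x)-m+\varepsilon_i$. She accepts exactly one offer.

We assume that $\max_xS_i(\theta,x)=S^*(\theta)$ is the same for all sellers. This holds if they share a technology. Constant advantages in cost or quality can be included in $\varepsilon_i$. The *loss* from product $x$ is
$$L_i(\theta,x)=S^*(\theta)-S_i(\theta,x)\ge0 .$$

**Information.** Seller $i$ privately observes a signal $\xi_i$. The joint distribution of $(\theta,\xi_1,\dots,\xi_n)$ is arbitrary, and this vector is independent of $\varepsilon$. Constant signals give the classical model. Signals unrelated to $\theta$ generate mixed and correlated strategies.

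**Timing and Equilibrium.** Sellers simultaneously post *menus*, which are nonempty compact sets of offers. The consumer then chooses. A strategy maps signals measurably into menus, with all margins in some bounded interval that may depend on the strategy. We study Bayesian Nash equilibria.

Given seller $i$'s menu $M_i$, its *effective price* is
$$a_i=\min_{(x,m)\in M_i}\ \{m+L_i(\theta,x)\}.$$
Ties within a menu are broken in the seller's favor, so its *realized margin* $m_i$ is the largest margin among the minimizers. Both $a_i$ and $m_i$ are random variables, and $a_i-m_i\ge0$ is the loss from the selected product. Seller $i$ earns $\mathbb E[m_iD_i(a)]$, where
$$D_i(a)=\Pr\nolimits_\varepsilon\left(\varepsilon_i-a_i>\varepsilon_j-a_j\text{ for all }j\ne i\right).$$

**Demand.** Let $d_i$ be minus the right derivative of $D_i$ in $a_i$. Where $D_i>0$, let $\eta_i=d_i/D_i$ be the hazard rate.

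**Definition 1 (Regular Demand).** *Demand is regular if, for every $i$:*

1. *$D_i$ is Lipschitz, and $d_i$ exists everywhere and is continuous where $0<D_i<1$;*
2. *$\eta_i$ is nonincreasing in each rival's effective price;*
3. *$s_i:=D_i(p)=p_id_i(p)>0$, for some fee vector $p$ common to all $i$.*

We assume regular demand until Section 7. Condition 3 says that the ordinary price game has an equilibrium in which every seller is active. For $n=2$, let $H$ be the distribution function of $\varepsilon_2-\varepsilon_1$, so that $D_1=H(a_2-a_1)$.

**Lemma 1 (Sufficient Conditions).** *Conditions 1 and 2 hold if the $\varepsilon_i$ are independent with log-concave densities. For $n=2$, they hold if and only if $H$ and $1-H$ are log-concave, and then $d_1=d_2=H'$ wherever $0<H<1$.*

Demand depends only on price differences. Thus, if $D_i(a)>0$,
$$a_j-a_i\le a'_j-a'_i\ \text{ for all }j\quad\Longrightarrow\quad D_i(a')\ge D_i(a)\ \text{ and }\ \eta_i(a')\le\eta_i(a).\tag{1}$$

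This has three consequences.

- We have $d_i>0$ whenever $0<D_i<1$. Otherwise $D_i$ would be constant at all lower own prices, although it tends to one.
- The vector $p$ is unique. If $p'$ were another solution and $i$ maximized $p_i'-p_i>0$, then (1) would give $1/p_i'\ge1/p_i$.
- The function $xD_i(x,p_{-i})$ increases up to $p_i$ and then decreases while it is positive.

Since $m_i\le a_i$, the last point gives the known result that the menus $X_i\times\{p_i\}$ form an equilibrium.

**Definition 2 (Cost-Plus Outcome).** *An equilibrium has the cost-plus outcome if $m_i=a_i=p_i$ almost surely for every $i$.*

In this outcome each consumer buys a surplus-maximizing product and pays its cost plus her seller's fee.

**Discussion.** We impose no single-crossing or convexity condition on vertical preferences. Products may be qualities, quantities, bundles, or lotteries. Uniqueness necessarily concerns outcomes, since a seller can always add offers that nobody takes. The bound on margins is automatic for pure strategies in the classical model. In general, it excludes randomization over arbitrarily high prices.

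## 3 A First Example: Hotelling Duopoly

Let $D_i=\frac12+\frac{a_j-a_i}{2t}$, so that $p_1=p_2=t$. For this illustration only, suppose both sellers attract some consumers of every type.

Let $\bar a$ be the highest effective price in an equilibrium. Against any $a_j\le\bar a$, the function $xD_i(x,a_j)$ decreases beyond $k=(t+\bar a)/2$. If $\bar a>t$, the seller charging $\bar a$ can add all its products at margin $k$. Only types with $a_i>k$ switch, and each becomes more profitable. Hence $m_i\le a_i\le t$.

Next, let one seller raise all its margins slightly. This leaves choices within its menu unchanged. Summed over the two sellers, the marginal gains from this deviation are
$$\mathbb E\left[1-\frac{m_1+m_2}{2t}\right].$$
This sum cannot be positive in equilibrium. Since $m_i\le t$, both margins equal $t$ almost surely. Then $m_i\le a_i\le t$ leaves no room for distortions.

The second step uses the constant slope of demand. With other demand systems, screening could move consumers to where they are more price sensitive, which could in turn justify low margins. The rest of the paper determines when this can happen.

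## 4 Two Deviations and a Price Ceiling

Define the marginal gain from a price increase as
$$G_i=D_i(a)-m_id_i(a).$$
Note that $d_i=G_i=0$ whenever $D_i=0$.

**Lemma 2 (Optional Cost-Plus Menu).** *In every equilibrium, for every $i$ and $k\in\mathbb R$,*
$$\mathbb E\Big[\big(kD_i(k,a_{-i})-m_iD_i(a)\big)\mathbf 1\{a_i>k\}\Big]\le0 .$$

**Lemma 3 (Raising Low Margins).** *In every equilibrium, $m_i\ge0$ almost surely on $\{D_i(a)>0\}$. Moreover, for every nonincreasing Lipschitz function $\varphi:\mathbb R\to\mathbb R_+$,*
$$\mathbb E[\varphi(m_i)G_i]\le0 .$$

In Lemma 3, consumers may switch products. Because low margins rise the most, they switch only toward higher margins. We therefore obtain a bound without knowing which incentive constraints bind.

**Proposition 1 (Price Ceiling).** *In every equilibrium, almost surely and for every $i$,*
$$a_i>p_i\ \Longrightarrow\ D_i(p_i,a_{-i})=0,\tag{2}$$
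$$D_i(a)>0\ \Longrightarrow\ 0\le m_i\le a_i\le p_i.\tag{3}$$
*Relative to the cost-plus outcome, almost every consumer is weakly better off and every seller is weakly worse off.*

Screening therefore cannot soften competition in these markets. Any other equilibrium must involve lower margins.

## 5 Identical Sellers

Sellers are *identical* if $\varepsilon$ is exchangeable. Condition 3 of Definition 1 then follows from the other two, with the common fee $p=1/(n\,d_1(0))$.

**Proposition 2 (Uniqueness with Identical Sellers).** *Suppose demand is regular and sellers are identical. Every equilibrium has the cost-plus outcome if either*

1. *$\varepsilon$ has a symmetric quasiconcave density on $\mathbb R^n$, or*
2. *$n=2$.*

*In particular, this holds for every $n$ when brand tastes are i.i.d. with a log-concave density.*

Part 1 rests on the inequality
$$\sum_id_i(a)\le\sum_id_i(0)=\frac1p\qquad\text{for all }a.\tag{4}$$
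Total price sensitivity is greatest when effective prices are equal. Hence no pattern of screening can justify margins below $p$.

In part 2, inequality (4) may fail, because a monotone hazard rate allows the taste density to dip at the center. We instead let each seller raise every margin in proportion to its distance from $p$.

The cost-plus outcome does not depend on the signals, which gives the following corollary.

**Corollary 1 (Irrelevance of Vertical Data).** *Under the assumptions of Proposition 2, every equilibrium is efficient. Profits and consumer utilities are the same for all information structures about $\theta$.*

For example, a seller who observes $\theta$ perfectly earns no more than an uninformed rival in any equilibrium.

## 6 Asymmetric Sellers

### 6.1 Uniqueness

When sellers differ, so do their fees, and total price sensitivity need not peak at $p$. Uniqueness nevertheless holds in three classes of markets.

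**Proposition 3 (Uniqueness with Asymmetric Sellers).** *Suppose demand is regular. Every equilibrium has the cost-plus outcome in each of the following cases:*

1. *$n=2$ and $\varepsilon_2-\varepsilon_1$ has a log-concave density;*
2. *demand is logit, $D_i(a)=e^{(\mu_i-a_i)/\sigma}\big/\sum_je^{(\mu_j-a_j)/\sigma}$, with any $n$, $\mu$, and $\sigma>0$;*
3. *for every $i$, the function $D_i(\cdot,p_{-i})$ is strictly convex on $[p_i,2p_i]$.*

Logit demand is always regular, by Lemma 1 and the existence of a logit price equilibrium (Anderson, de Palma, and Thisse, 1992).

### 6.2 Damaged Goods

By Proposition 2, regularity alone suffices in a symmetric duopoly. In an asymmetric duopoly it does not.

**Proposition 4 (An Inefficient Equilibrium).** *There is a duopoly with regular demand, three vertical types, two products per seller, and uninformed sellers that has a pure-strategy equilibrium in which both sellers sell inefficient products with positive probability.*

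Define
$$q(v)=\begin{cases}(1+v)_+&v\le0,\\ \min\{e^v,405\}&v\ge0,\end{cases}\qquad D_2(a)=\frac{q(a_1-a_2-403)}{405},\qquad D_1=1-D_2 .$$
Both $q$ and $405-q$ are log-concave, and $p=(404,1)$. Demand is therefore regular.

Each seller has a premium product, which is efficient for all types. It also has its own basic version, a damaged good in the sense of Deneckere and McAfee (1996). Let $\ell=\frac15+\ln\frac98<1$, and let $\delta>0$ be small.

| Type | Probability | Loss from 1's basic version | Loss from 2's basic version |
|---|---|---|---|
| $A$ | $\delta$ | $\ell$ | $0$ |
| $B$ | $27\delta$ | $0$ | $19/30$ |
| $C$ | $1-28\delta$ | $2$ | $2$ |

In the equilibrium, seller 1 sets margins of $404$ on its premium product and $403$ on its basic version. Seller 2 sets margins of $1$ and $1/5$. Type $C$ buys premium products, while types $A$ and $B$ buy basic versions.

Seller 1 offers its basic version to compete for type $A$, who gets a bargain from seller 2. That version happens to suit type $B$ perfectly. Seller 2 then needs its own basic version to compete for type $B$, and this version is the bargain that type $A$ gets. Each seller's discount thus makes the other's worthwhile.

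## 7 Partial Coverage

The two deviations also restrict equilibria when some consumers do not buy. Consider identical logit sellers, with the scale normalized to one, and an outside option whose appeal $\omega(\theta)\ge0$ depends arbitrarily on the vertical type:
$$D_i(a,\theta)=\frac{e^{-a_i}}{\omega(\theta)+\sum_je^{-a_j}} .$$
Let $Q=\sum_iD_i$ be the probability of a purchase.

**Proposition 5 (Distortions and Coverage).** *In every equilibrium, $1\le m_i\le a_i\le n/(n-1)$ almost surely, and*
$$\mathbb E\Big[\sum_i(a_i-m_i)D_i\Big]\le\frac{4}{n-1}\,\mathbb E\big[Q(1-Q)\big].$$

The left side is the surplus lost because buyers receive the wrong product. The bound is uniform over vertical preferences and over the sellers' information. We do not address equilibrium existence in this extension.

## 8 Conclusion

In the standard covered-market models, competition in menus has a single outcome: efficient products sold at cost plus a fee. This prediction needs no equilibrium selection and survives arbitrary data about vertical preferences. With asymmetric sellers, it requires more than monotone hazard rates.

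One natural case remains open. For three or more asymmetric sellers with independent log-concave tastes and regular demand, we have proved the price ceiling in general. We have proved uniqueness only under parts 2 and 3 of Proposition 3.

## Appendix

Statements about equilibrium realizations hold almost surely.

**Proof of Lemma 1.** Let $\varepsilon_i$ have density $f_i$ and distribution function $F_i$. Under independence,
$$D_i(a)=\int f_i(a_i-u)\prod_{j\ne i}F_j(a_j-u)\,du,$$
$$d_i(a)=\sum_{j\ne i}\int f_i(a_i-u)f_j(a_j-u)\prod_{l\ne i,j}F_l(a_l-u)\,du .$$
The $j$th summand is $\partial D_i/\partial a_j$. Log-concave densities are bounded, so each summand is bounded and continuous. This gives condition 1.

The functions $f_i$ and $F_j$ are log-concave, so each factor in the first integral is log-supermodular in $(a,u)$. Products and marginals of log-supermodular functions are log-supermodular (Karlin and Rinott, 1980). Hence $D_i(a_i+\delta,a_{-i})/D_i(a)$ is nondecreasing in $a_j$ for $\delta>0$. Letting $\delta\downarrow0$ gives condition 2.

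Now let $n=2$. Conditions 1 and 2 imply that $\log H$ and $\log(1-H)$ are locally Lipschitz where finite and have nonincreasing one-sided derivatives. They are therefore concave.

Conversely, suppose both are concave. Then the required one-sided derivatives exist and condition 2 holds. Where $0<H<1$, concavity of $\log H$ gives $H'(z-)\ge H'(z+)$, and concavity of $\log(1-H)$ gives the reverse. So $H$ is differentiable there, and $H'$ is continuous there by concavity of $\log H$. Fix $z_0$ in this region. To the right of $z_0$ we have $H'\le (H'/H)(z_0)$, and to the left we have $H'\le (H'/(1-H))(z_0)$. Since $H$ is continuous, it is Lipschitz. ∎

**Proof of Lemma 2.** Let seller $i$ add $X_i\times\{k\}$ to its menu after every signal. The best new offer has effective price $k$. If $a_i<k$, nothing changes. If $a_i=k$, the effective price is unchanged and the realized margin weakly rises. If $a_i>k$, both become $k$. The stated expectation is thus a lower bound on the gain from deviating. ∎

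**Proof of Lemma 3.** Let $\psi:\mathbb R\to\mathbb R_+$ be continuous and nondecreasing, with $\psi(m)-m$ nonincreasing. Let seller $i$ replace each offer $(x,m)$ by $(x,\psi(m))$.

The repriced old choice is available, so the new effective price is at most $a_i+\psi(m_i)-m_i$. An offer with $m<m_i$ was weakly worse than the old choice, and its price rises weakly more. It therefore remains weakly worse. By the tie-breaking rule, the new realized margin is at least $\psi(m_i)$. Since $\psi\ge0$, the new profit at this realization is at least
$$\psi(m_i)\,D_i\big(a_i+\psi(m_i)-m_i,\ a_{-i}\big).\tag{5}$$

For $\psi(m)=m_+$, the expected gain is at least $\mathbb E[(-m_i)_+D_i(a)]$. This proves the first claim.

Next take $\psi(m)=(m+\delta\varphi(m))_+$, which has the required properties for small $\delta>0$. On $\{D_i=0\}$, the gain is nonnegative and $G_i=0$. On $\{D_i>0\}$, we have $m_i\ge0$, so $\psi(m_i)=m_i+\delta\varphi(m_i)$. Subtract $m_iD_i(a)$ from (5) and divide by $\delta$. The quotient tends to $\varphi(m_i)G_i$ as $\delta\downarrow0$. It is uniformly bounded, because margins are bounded and $D_i$ is Lipschitz. Bounded convergence gives the second claim. ∎

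**Proof of Proposition 1.** For $\tau\ge0$, let $P(\tau)$ be the statement that, almost surely and for all $i$,
$$a_i>p_i+\tau\ \Longrightarrow\ D_i(p_i+\tau,a_{-i})=0 .$$

Suppose $k=p_i+\tau$ exceeds all margins. On $\{a_i>k\}$, the integrand in Lemma 2 is then at least $(k-(m_i)_+)D_i(k,a_{-i})$. So $P(\tau)$ holds for large $\tau$.

Now let $\tau$ be the infimum of the values for which the statement holds. By continuity of demand, $P(\tau)$ holds. Put $\tilde a_j=\min\{a_j,p_j+\tau\}$. Whenever $\tilde a_j<a_j$, the statement $P(\tau)$ gives
$$\varepsilon_j-\tilde a_j<\max_l(\varepsilon_l-a_l)\qquad\text{for almost every }\varepsilon.\tag{6}$$
If seller $i$ wins at $(x,a_{-i})$ with $x\le a_i$, then $\varepsilon_i-x$ is at least this maximum. It therefore also wins at $(x,\tilde a_{-i})$. Thus
$$D_i(x,a_{-i})=D_i(x,\tilde a_{-i})\qquad\text{for all }x\le a_i.\tag{7}$$

Suppose $\tau>0$. Since $\eta_i$ is continuous at $p$ and $p_i\eta_i(p)=1$, there is $\tau'\in(0,\tau)$ such that
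$$(p_i+\tau')\,\eta_i(p_i-\tau+\tau',p_{-i})>1\qquad\text{for all }i .$$
Set $k=p_i+\tau'$. For $x\ge k$, we have $\tilde a_j-x\le p_j-(p_i-\tau+\tau')$. By (1), $x\,\eta_i(x,\tilde a_{-i})>1$ wherever demand is positive. So $xD_i(x,\tilde a_{-i})$ is strictly decreasing on $[k,\infty)$ until it reaches zero. On $\{a_i>k\}$, equation (7) now gives
$$kD_i(k,a_{-i})\ge a_iD_i(a)\ge m_iD_i(a),$$
and the first inequality is strict if $D_i(k,a_{-i})>0$. Lemma 2 then implies $P(\tau')$, a contradiction.

Hence $\tau=0$, which is (2). Together with Lemma 3, this gives (3). By (6), $\max_l(\varepsilon_l-a_l)\ge\max_l(\varepsilon_l-p_l)$, so consumers are weakly better off. By (3) and (7), a seller with positive demand earns
$$m_iD_i(a)\le a_iD_i(a_i,p_{-i})\le p_is_i.\qquad∎$$

The next lemma handles realizations in which one seller takes the whole market.

**Lemma 4 (Shared Markets Suffice).** *In every equilibrium:*

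*(a) if $D_i(a)=1$, then $G_i\ge1-m_i/p_i\ge0$;*

*(b) if $m_i=p_i$ on $\{0<D_i(a)<1\}$ for every $i$, then the outcome is cost-plus.*

**Proof.** (a) Suppose $a_j-a_i\le p_j-p_i$ for some $j\ne i$. Every consumer who chooses $j$ at $p$ then prefers $j$ to $i$ at $a$, so $D_i(a)\le1-s_j<1$. Hence $D_i(a)=1$ implies $a_j-a_i>p_j-p_i$ for all $j\neq i$. By (1), $\eta_i(a)\le1/p_i$. The claim follows from (3).

(b) First consider any realization at which every seller with positive demand has $m_i=p_i$. By (3), these sellers have $a_i=p_i$. A seller who minimizes $a_j-p_j$ has demand at least $s_j>0$, so $a\ge p$. Then $D_j(p_j,a_{-j})\ge s_j>0$ for every $j$, and (2) gives $a=p$. At such a realization, all sellers have positive demand, $m=a=p$, and every $G_i=0$.

By hypothesis, this argument applies whenever no seller has the whole market. So $G_i=0$ unless $D_i=1$. Part (a) and Lemma 3 with $\varphi=1$ now give $m_i=p_i$ on $\{D_i=1\}$. The first paragraph therefore applies almost surely. ∎

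**Proof of Proposition 2.**

*Part 1.* Let $g$ be the density and $e_i$ the $i$th unit vector. Define
$$C_i(a)=\{u\in\mathbb R^n: u_i-a_i>u_j-a_j\text{ for all }j\ne i\}.$$
These sets partition $\mathbb R^n$ up to a null set.

Fix $\delta>0$. If $u_k\ge u_i$, then $u+\delta e_i$ is a convex combination of $u+\delta e_k$ and the vector obtained from $u+\delta e_k$ by swapping coordinates $i$ and $k$. Symmetry and quasiconcavity give $g(u+\delta e_i)\ge g(u+\delta e_k)$. This is the standard Schur-concavity argument (Marshall and Olkin, 1974). Consequently,
$$\begin{aligned}\sum_iD_i(a+\delta e_i)&=\sum_i\int_{C_i(a)}g(u+\delta e_i)\,du\ \ge\ \int\min_ig(u+\delta e_i)\,du\\&=\sum_k\int_{C_k(0)}g(u+\delta e_k)\,du=\sum_kD_k(\delta e_k).\end{aligned}$$
Subtract both ends from one, divide by $\delta$, and let $\delta\downarrow0$. This proves (4). It follows that
$$\sum_iG_i=1-p\sum_id_i+\sum_i(p-m_i)d_i\ \ge\ \sum_i(p-m_i)d_i .$$
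Every term on the right is nonnegative by (3). The left side has nonpositive expectation by Lemma 3. Thus $m_i=p$ whenever $d_i>0$, and Lemma 4(b) applies.

*Part 2.* Put $y_i=(p-m_i)_+$ and $T=y_1G_1+y_2G_2$. Lemma 3 gives $\mathbb E[T]\le0$. If one seller has the whole market, then $T\ge0$ by Lemma 4(a). By Lemma 4(b), it suffices to show that in a shared market $T>0$ unless $y_1=y_2=0$.

By symmetry, assume $z=a_2-a_1\ge0$. Write $h=H'(z)>0$. By (3), $y_i=p-m_i$ and $y_1\ge p-a_1\ge z$.

By (1), $H'/H\le1/p$ on $[0,z]$. Therefore $H(z)/h\ge p$ and $H(z)\le e^{z/p}/2$. Hence
$$\frac{1-H(z)}h\ \ge\ p\left(\frac1{H(z)}-1\right)\ \ge\ p\left(2e^{-z/p}-1\right)\ \ge\ p-2z,$$
where the last inequality is strict if $z>0$. We obtain
$$\frac Th=y_1\left(\frac{H(z)}h-p+y_1\right)+y_2\left(\frac{1-H(z)}h-p+y_2\right)\ \ge\ y_1^2+y_2^2-2zy_2 .$$
If $zy_2=0$, the right side is $y_1^2+y_2^2$. If $zy_2>0$, the inequality is strict and the right side is at least $(y_1-y_2)^2$. In both cases $T>0$ unless $y_1=y_2=0$.

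The final sentence of the proposition follows from part 1 and Lemma 1. ∎

**Proof of Proposition 3.**

*Part 1.* Let $h$ be the density, and define $I(s)=h(H^{-1}(s))$ on $(0,1)$. Its right derivative is that of $\log h$, evaluated at $H^{-1}(s)$. So $I$ is concave (see Bobkov, 1996). Extend it continuously to $[0,1]$. Then $d_1\le I(D_1)$ everywhere, the ratio $I(s)/s$ is nonincreasing, and $I(s_1)/s_1=1/p_1$.

At least one seller has $\mathbb E[D_i]\ge s_i$. Label it seller 1. By Jensen's inequality,
$$\mathbb E[d_1]\le I(\mathbb E[D_1])\le\mathbb E[D_1]/p_1 .$$
Lemma 3 then gives $0\ge\mathbb E[G_1]\ge\mathbb E[(p_1-m_1)d_1]$. By (3), $m_1=a_1=p_1$ whenever the market is shared.

In a shared market we also have $a_2\le p_2$, so (1) gives $\eta_2(a)\le1/p_2$. Thus
$$G_2\ge D_2\,(1-m_2/p_2)\ge0 .$$
These inequalities also hold if $D_2=1$, by Lemma 4(a), and trivially if $D_2=0$. Since $\mathbb E[G_2]\le0$, we get $m_2=p_2$ whenever $D_2>0$. Lemma 4(b) applies.

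*Part 2.* Here $d_i=D_i(1-D_i)/\sigma$ and $p_i=\sigma/(1-s_i)$. With weights $w_i=(1-s_i)/s_i$,
$$\sum_iw_i(D_i-p_id_i)=\sum_i\frac{D_i(D_i-s_i)}{s_i}=\sum_i\frac{(D_i-s_i)^2}{s_i}\ge0 .$$
Hence $\sum_iw_iG_i\ge\sum_iw_i(p_i-m_i)d_i$. Every $d_i$ is positive, so Lemma 3 and (3) give $m_i=a_i=p_i$.

*Part 3.* Let
$$Y=\max_j\ \operatorname{ess\,sup}\ (p_j-m_j)\mathbf 1\{D_j(a)>0\},$$
and let seller $i$ attain the maximum. By (3), $0\le Y\le p_i$. Suppose $Y>0$. Strict convexity gives
$$D_i(p_i+Y,p_{-i})>s_i-Yd_i(p)=(p_i-Y)\,d_i(p)\ge(p_i-Y)\,d_i(p_i+Y,p_{-i}).$$
So $\bar\eta=\eta_i(p_i+Y,p_{-i})$ is well defined, and $(p_i-Y)\bar\eta<1$. Choose $k>p_i-Y$ with $k\bar\eta<1$.

A seller who minimizes $a_j-p_j$ has positive demand. Hence $a_j\ge p_j-Y$ for all $j$. On $\{D_i>0\}$ we have $a_i\le p_i$, so (1) gives $\eta_i(a)\le\bar\eta$. It follows that $G_i>0$ on the event $\{D_i>0,\ m_i<k\}$, which has positive probability. This contradicts Lemma 3 with $\varphi(m)=(k-m)_+$. Thus $Y=0$, and Lemma 4(b) applies. ∎

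**Proof of Proposition 4.** Under the proposed menus, the effective prices are $(403+\ell,\ 1/5)$ for type $A$, $(403,\ 5/6)$ for type $B$, and $(404,\ 1)$ for type $C$. We multiply all profits by $405$.

A deviation is described by its lowest premium margin $P$ and its lowest basic margin $m$. A margin is infinite if the product is withdrawn. The profit from each type is bounded above over all deviations.

The profit from type $C$ is maximized only by selling the premium product at $P=p_i$. It is bounded away from this maximum if $C$ buys the basic version, or if $P$ lies outside a given neighborhood of $p_i$. For any such neighborhood, these deviations are unprofitable once $\delta$ is small enough.

Let $V$ be the profit from type $A$ plus $27$ times the profit from type $B$. It remains to show that no deviation with $P$ near $p_i$ raises $V$.

*Seller 2.* The proposed menu gives
$$V=\tfrac15\cdot\tfrac98+27\cdot\tfrac15\cdot\tfrac16=\tfrac98 .$$
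Since $q(v)\le e^v$, the profit from $A$ never exceeds $\max_xxe^{\ell-x}=e^{\ell-1}<1$.

If $B$ buys the premium product, then $V\le1+27P(1-P)_+$. This is below $9/8$ for $P$ near $1$.

If $B$ buys the basic version, so does $A$. Margins $m<0$ give $V\le0$. For $m\ge0$,
$$V(m)=m\,q(\ell-m)+27m\left(\tfrac{11}{30}-m\right)_+ .$$
For $m\ge11/30$, this is below $1$. On $[0,11/30]$, the first term is continuously differentiable and is concave on each side of $m=\ell$. So $V$ is concave on this interval. Finally,
$$V'(1/5)=\tfrac98\cdot\tfrac45+27\left(\tfrac{11}{30}-\tfrac25\right)=0 .$$
Hence $m=1/5$ is optimal.

*Seller 1.* If $A$ buys the basic version, so does $B$, and $m\le P\le405$. Margins $m<0$ give $V\le0$. For $m\in[0,405]$,
$$V(m)=m\left[405-q\left(m-403+\ln\tfrac98\right)\right]+27m\left[405-q\left(m-403-\tfrac56\right)\right].$$
Both arguments of $q$ are below $\ln405$, where $q$ is nonnegative, nondecreasing, and convex. So $V$ is concave. Moreover,
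$$V'(403)=\left(405-404\cdot\tfrac98\right)+27\left(405-\tfrac16-403\right)=-\tfrac{99}2+\tfrac{99}2=0 .$$
Hence $m=403$ is optimal in this case.

Suppose instead that $A$ buys the premium product. As $P\to404$, the fall in profit from $A$ tends to
$$403\left(405-\tfrac98\right)-404\left(405-e^{4/5}\right)=404\,e^{4/5}-858.375>30,$$
because $e^{4/5}>2.2$. Since $405-q(v)\le(404-v)_+$, the profit from $B$ is at most
$$\max_x\ x\left(807+\tfrac56-x\right)=403\left(405-\tfrac16\right)+\left(\tfrac{11}{12}\right)^2 .$$
This exceeds the proposed profit from $B$ by less than $1$. As $27<30$, the deviation lowers $V$ for $P$ near $404$.

The proposed menus are therefore an equilibrium for small $\delta$. With positive probability, type $A$ buys from seller 1 at a loss of $\ell$, and type $B$ buys from seller 2 at a loss of $19/30$. ∎

**Proof of Proposition 5.** The proofs of Lemmas 2 and 3 use only that demand is nonincreasing, right-differentiable, and uniformly Lipschitz in the own price. They apply here with $D_i>0$ and $d_i=D_i(1-D_i)$. Put $p=n/(n-1)$.

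Lemma 2, with $k>0$ above all margins, shows that $\bar a=\max_i\operatorname{ess\,sup}a_i$ is finite. Suppose $\bar a>p$. Choose $k\in(p,\bar a)$ so close to $\bar a$ that
$$\frac{k(n-1)}{n-1+e^{\bar a-k}}>1 .$$
Then $x\,(1-D_i(x,a_{-i},\theta))>1$ for $x\ge k$, so $xD_i$ is strictly decreasing there. Lemma 2 gives $a_i\le k$ for all $i$, a contradiction. Hence $a_i\le p$.

Next, $G_i=D_i\,(1-m_i(1-D_i))$ is positive when $m_i<1$. Lemma 3 with $\varphi(m)=(1-m)_+$ gives $m_i\ge1$. Effective prices therefore differ by at most $1$. This implies $1-D_i\ge1/(1+e)>1/4$, and so $D_i\le4d_i$.

Lemma 3 with $\varphi=1$ gives $\mathbb E[\sum_im_id_i]\ge\mathbb E[Q]$. Also, $\sum_id_i=Q-\sum_iD_i^2\le Q-Q^2/n$. Combining these bounds,
$$\begin{aligned}\mathbb E\Big[\sum_i(a_i-m_i)D_i\Big]&\le4\,\mathbb E\Big[\sum_i(p-m_i)d_i\Big]\\&\le4\,\mathbb E\Big[p\Big(Q-\frac{Q^2}n\Big)-Q\Big]=\frac4{n-1}\,\mathbb E[Q(1-Q)].\qquad∎\end{aligned}$$
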